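\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\newcommand{\qsup}{\mathop{\Theta\text{-}\mathrm{ess\,sup}}}

\begin{document}
\title{A short proof of the quasi-sure dual representation of conditional sublinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cohen's theorem that, under the Hahn property, a consistent conditional sublinear expectation is the quasi-sure essential supremum of the linear conditional expectations. By exchanging two suprema of real numbers, we identify the conditional sublinear expectation as a least upper bound, for an arbitrary set of test measures. Cohen's theorem then follows using only the Radon--Nikodym theorem, with no existence theory for essential suprema. We also recover the accompanying aggregation result.
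\end{abstract}

\section{Introduction}
When the law of an outcome is unknown, a cautious way to value it is to take its largest expectation over a set $\Theta$ of candidate measures. Once some information $\G$ has arrived, one expects the updated value to be the largest conditional expectation. If there is a reference measure, `largest' can be read as an essential supremum, as in Detlefsen and Scandolo \cite{DS}. If there is none, each conditional expectation has its own null sets, and it is not clear how they should be compared.

One response is to use the topology of the underlying space, as do Nutz and van Handel \cite{NvH} and Bartl \cite{Bartl}. Another is to restrict the test measures. Extending work of Soner, Touzi and Zhang \cite{STZ} on uncertain volatility, Cohen \cite{Cohen} introduced the Hahn property on a general measurable space. He used it to define linear conditional expectations $E_{\theta|\Theta}[X|\G]$ up to polar sets, and showed that a consistent conditional sublinear expectation satisfies
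\begin{equation}\label{eq:main}
\E_\G(X)=\qsup_{\theta\in\Theta}E_{\theta|\Theta}[X|\G]\qquad\text{q.s.}
\end{equation}
This is \cite[Theorem 5]{Cohen}; we use the numbering of the arXiv version throughout. The Hahn property has since been studied by Liebrich, Maggis and Svindland \cite{LMS} and by Klein and K\"ostenberger \cite{KK}, but the simplest earlier proof of \eqref{eq:main} known to us is the original one. That proof constructs quasi-sure essential suprema of arbitrary families from classical ones, uses them to obtain minimal supports, proves a domination lemma, and then establishes the two inequalities in \eqref{eq:main} by separate arguments.

In this paper we observe that the supremum in \eqref{eq:main} need not be constructed. The variable $\E_\G(X)$ is given, and we have only to recognise it as a least upper bound. A single identity (Lemma \ref{lem:identity}) yields both inequalities, for every $\Theta$ (Theorem \ref{thm:bounds}). The Hahn property serves only to define the terms in \eqref{eq:main} and to translate between null sets (Theorem \ref{thm:main}). The only outside result we need, beyond elementary integration, is the Radon--Nikodym theorem for finite measures, which also provides the classical conditional expectations.

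The definitions below are Cohen's, and Lemma \ref{lem:null} is a symmetric form of his Lemmas 2 and 4, proved here directly. Testing consistency against $I_A(X-W)$, for $W$ a conditional expectation of $X$, appears in his Lemmas 1 and 6, the latter credited to Delbaen. What we add is to leave $W$ free and to maximise over $A$. Viewing a conditional valuation as a least acceptable capital requirement is familiar from the theory of risk measures \cite{DS}. In a dominated setting, Niemann and Schmidt \cite{NS} also derive a conditional duality from an unconditional one by consistency; they use stability under pasting, which we do not need.

\section{Sublinear expectations}
Fix a measurable space $(\Omega,\F)$, a sub-$\sigma$-algebra $\G$, and a nonempty set $\Theta$ of probability measures on $\F$. Let $\G^\theta$ be the completion of $\G$ under $\theta|_\G$, and put $\G^\Theta=\bigcap_{\theta\in\Theta}\G^\theta$. We use the same notation for $\F$ and for other sets of measures, and extend each measure to its completion. A set in $\F^\Theta$ is \emph{polar} if it is null for all $\theta\in\Theta$, and \emph{quasi-surely} (q.s.) means outside a polar set.

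We write $m\G^\Theta$ for the $\G^\Theta$-measurable functions with values in $[-\infty,\infty]$. The space $L^1(\E;\F)$ consists of the real $\F^\Theta$-measurable $X$ with $\sup_\theta E_\theta[|X|]<\infty$, and $L^1(\E;\G)$ is its $\G^\Theta$-measurable part. The sublinear expectation represented by $\Theta$ is
\[\E(X)=\sup_{\theta\in\Theta}E_\theta[X].\]

\begin{definition}\label{def:esssup}
An \emph{upper bound} for $\X\subseteq m\G^\Theta$ is a function $Y\in m\G^\Theta$ such that $Y\geq U$ q.s. for each $U\in\X$. An upper bound which lies q.s. below every other is called the \emph{quasi-sure essential supremum}, written $\qsup\X$. If it exists, it is q.s. unique.
\end{definition}

\subsection{Conditional sublinear expectations}
\begin{definition}\label{def:consistent}
We call $\E$ \emph{$\G$-consistent} if there is a map $\E_\G:L^1(\E;\F)\to L^1(\E;\G)$ such that, for all $X\in L^1(\E;\F)$, $W\in L^1(\E;\G)$ and $A\in\G^\Theta$,
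\begin{enumerate}[(a)]
\item (Recursivity) $\E(\E_\G(X))=\E(X)$,
\item (Regularity) $\E_\G(I_AX)=I_A\E_\G(X)$ q.s.,
\item (Cash additivity) $\E_\G(X+W)=\E_\G(X)+W$ q.s.
\end{enumerate}
\end{definition}
These are three of the axioms in \cite[Definition 8]{Cohen}. We shall not need the others. From now on, $E_\theta[X|\G]$ denotes a real, $\G$-measurable version of the classical conditional expectation.

\begin{lemma}\label{lem:identity}
Let $\E$ be $\G$-consistent. For $X\in L^1(\E;\F)$ and $W\in L^1(\E;\G)$,
\begin{equation}\label{eq:identity}
\sup_{\theta\in\Theta}E_\theta\big[(E_\theta[X|\G]-W)^+\big]
=\sup_{\theta\in\Theta}E_\theta\big[(\E_\G(X)-W)^+\big].
\end{equation}
\end{lemma}
\begin{proof}
For $A\in\G^\Theta$, properties (a)--(c) give $\E(I_A(X-W))=\E(I_A(\E_\G(X)-W))$. As $A\in\G^\theta$ for each $\theta$, this reads
\[\sup_\theta E_\theta\big[I_A(E_\theta[X|\G]-W)\big]=\sup_\theta E_\theta\big[I_A(\E_\G(X)-W)\big].\]
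Take the supremum over $A$ and exchange it with that over $\theta$. For $\theta$-integrable $U\in m\G^\Theta$ we have $\sup_A E_\theta[I_AU]=E_\theta[U^+]$, attained at $A=\{U>0\}$, and \eqref{eq:identity} follows.
\end{proof}

\begin{theorem}\label{thm:bounds}
Let $\E$ be $\G$-consistent, $X\in L^1(\E;\F)$, $Y\in m\G^\Theta$ and $C\in\G^\Theta$. Then $Y\geq\E_\G(X)$ q.s. on $C$ if and only if
\begin{equation}\label{eq:dominates}
Y\geq E_\theta[X|\G]\quad\theta\text{-a.s. on }C,\qquad\text{for every }\theta\in\Theta.
\end{equation}
\end{theorem}
\begin{proof}
Write $Z=\E_\G(X)$. Taking $W=Z$ in \eqref{eq:identity} shows that $Z\geq E_\theta[X|\G]$ $\theta$-a.s. for every $\theta$, which proves the `only if' part.

Now assume \eqref{eq:dominates}, and take $W=(Y\wedge Z)\vee(Z-1)$ on $C$ and $W=Z$ off $C$. Since $Z-1\leq W\leq Z$, we have $W\in L^1(\E;\G)$. Also $W\geq E_\theta[X|\G]$ $\theta$-a.s. for every $\theta$, so both sides of \eqref{eq:identity} vanish, and $W\geq Z$ q.s. Hence $C\cap\{Y<Z\}=\{W<Z\}$ is polar.
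\end{proof}

With $C=\Omega$ this is already a dual representation, with no condition on $\Theta$: the variable $\E_\G(X)$ is the q.s. smallest element of $m\G^\Theta$ which dominates each $E_\theta[X|\G]$ under its own measure.

\section{Representing the conditional expectation}
To pass from Theorem \ref{thm:bounds} to \eqref{eq:main}, we must define the terms on the right of \eqref{eq:main}.

\subsection{Linear conditional expectations up to polar sets}
\begin{definition}[{\cite[Definition 10]{Cohen}}]\label{def:hahn}
The set $\Theta$ has the \emph{Hahn property on $\G$} if there is a set $\Phi$ of probability measures on $\G$ such that
\begin{enumerate}[(i)]
\item $\G^\Phi=\G^\Theta$, and a set in this $\sigma$-algebra is polar if and only if it is null for all $\phi\in\Phi$;
\item there are pairwise disjoint sets $C_\phi\in\G^\Theta$, $\phi\in\Phi$, with $\phi(C_\phi)=1$.
\end{enumerate}
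\end{definition}

Assume this property, and fix $\theta\in\Theta$. If $A\in\G^\Theta$ is $\phi$-null, then $A\cap C_\phi$ is null for every member of $\Phi$, and so is polar. Thus the measure $\theta(\,\cdot\cap C_\phi)$ on $\G^\Theta$ has a density $\lambda_{\theta|\phi}\geq0$ with respect to $\phi$, which we take to vanish off $C_\phi$. Define, pointwise,
\[\lambda_\theta=\sup_{\phi\in\Phi}\lambda_{\theta|\phi},\qquad S_\theta=\{\lambda_\theta>0\}.\]
For each $\phi$ we have $\lambda_\theta=\lambda_{\theta|\phi}$ on $C_\phi$, hence $\phi$-a.s. So $\lambda_\theta$ is $\G^\phi$-measurable for all $\phi$, and $S_\theta\in\G^\Theta$ by (i). For the same reason, any upper bound for $\{\lambda_{\theta|\phi}\}_{\phi\in\Phi}$ dominates $\lambda_\theta$ $\phi$-a.s. for all $\phi$, that is, q.s. Therefore $\lambda_\theta=\qsup_\phi\lambda_{\theta|\phi}$, and $S_\theta$ is, up to a polar set, the set $S_{(\theta,\G)}$ of \cite[Definition 11]{Cohen}.

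\begin{lemma}\label{lem:null}
For $A\in\G^\Theta$, $\theta\in\Theta$ and $\phi\in\Phi$,
\[\theta(A\cap C_\phi)=0\iff\phi(A\cap S_\theta)=0.\]
In particular, if $\theta(A)=0$ then $A\cap S_\theta$ is polar.
\end{lemma}
\begin{proof}
The equivalence holds because $\theta(A\cap C_\phi)=\int_A\lambda_\theta\,d\phi$. The last claim follows from (i).
\end{proof}

\begin{definition}[{\cite[Definition 12]{Cohen}}]
For $X\in L^1(\E;\F)$ and $\theta\in\Theta$, let $E_{\theta|\Theta}[X|\G]$ equal $E_\theta[X|\G]$ on $S_\theta$ and $-\infty$ elsewhere.
\end{definition}
By Lemma \ref{lem:null}, any other $\G^\Theta$-measurable version of $E_\theta[X|\G]$ gives the same function q.s.

\subsection{The dual representation}
\begin{theorem}[Cohen]\label{thm:main}
Let $\E$ be $\G$-consistent, and let $\Theta$ have the Hahn property on $\G$. For every $X\in L^1(\E;\F)$, the following essential supremum exists and satisfies
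\[\E_\G(X)=\qsup_{\theta\in\Theta}E_{\theta|\Theta}[X|\G]\qquad\text{q.s.}\]
\end{theorem}
\begin{proof}
Let $Y\in m\G^\Theta$. Then $Y$ is an upper bound for $\{E_{\theta|\Theta}[X|\G]\}_{\theta\in\Theta}$
\begin{align*}
&\iff Y\geq E_\theta[X|\G]\ \ \phi\text{-a.s. on }S_\theta,\text{ for all }\theta,\phi &&\text{by (i)}\\
&\iff Y\geq E_\theta[X|\G]\ \ \theta\text{-a.s. on }C_\phi,\text{ for all }\theta,\phi &&\text{by Lemma \ref{lem:null}}\\
&\iff Y\geq \E_\G(X)\ \ \text{q.s. on }C_\phi,\text{ for all }\phi &&\text{by Theorem \ref{thm:bounds}}\\
&\iff Y\geq \E_\G(X)\ \ \text{q.s.} &&\text{by (i), as }\phi(C_\phi)=1.
\end{align*}
Hence $\E_\G(X)$ is the least upper bound.
\end{proof}

\begin{remark}\label{rem:third}
The original proof uses $E_\theta[I_AX]=E_\theta[I_AE_{\theta|\Theta}[X|\G]]$, which requires $\theta(S_\theta)=1$. The journal version of the Hahn property, as recorded in \cite{KK}, has a further condition:
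\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item if $\theta\in\Theta$, $A\in\G$ and $\theta(A\cap C_\phi)=0$ for all $\phi\in\Phi$, then $\theta(A)=0$.
\end{enumerate}
This extends to $A\in\G^\Theta$, since such an $A$ contains a set in $\G$ of equal $\theta$-measure. Taking $A=\Omega\setminus S_\theta$ in Lemma \ref{lem:null} then gives $\theta(S_\theta)=1$. Our proof uses neither (iii) nor $\theta(S_\theta)=1$, so it covers both versions of the Hahn property.
\end{remark}

\subsection{Aggregation}
The aggregation result \cite[Theorem 4]{Cohen} played no part above. It too can be obtained from Lemma \ref{lem:null} without constructing essential suprema, by the exhaustion argument of Halmos and Savage \cite{HS}.

\begin{theorem}\label{thm:aggregation}
Let $\Theta$ have the Hahn property on $\G$. For each $\theta\in\Theta$ let $X^\theta$ be $\G^\theta$-measurable, and suppose that $X^\theta=X^\psi$ $\theta$-a.s. on $S_\theta\cap S_\psi$ for all $\theta,\psi\in\Theta$. Then there is $Y\in m\G^\Theta$ with $Y=X^\theta$ q.s. on $S_\theta$ for every $\theta$. If (iii) holds, then $Y=X^\theta$ $\theta$-a.s. for every $\theta$.
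\end{theorem}
\begin{proof}
By Lemma \ref{lem:null}, changing $X^\theta$ on a $\theta$-null set in $\G$ changes it only on a polar part of $S_\theta$. We may therefore take each $X^\theta$ to be $\G$-measurable. The same lemma then gives $X^\theta=X^\psi$ q.s. on $S_\theta\cap S_\psi$.

For each $\phi$, choose a sequence $(\theta_n)$ in $\Theta$ which maximises $\phi(\bigcup_nS_{\theta_n})$. The maximum is attained, as countably many sequences can be merged into one. For $\omega\in C_\phi\cap\bigcup_nS_{\theta_n}$, put $Y(\omega)=X^{\theta_n}(\omega)$, where $n$ is least with $\omega\in S_{\theta_n}$. Having done this for every $\phi$, put $Y=0$ at all remaining points. Then $Y$ is $\G^\phi$-measurable for every $\phi$, so $Y\in m\G^\Theta$.

For any $\theta$ and $\phi$, maximality gives $\phi(S_\theta\setminus\bigcup_nS_{\theta_n})=0$, so $Y=X^\theta$ $\phi$-a.s. on $S_\theta$. By (i), this equality holds q.s. on $S_\theta$. Under (iii) we have $\theta(S_\theta)=1$, which gives the last claim.
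\end{proof}

\begin{remark}
Condition (iii) is automatic unless Banach's measure problem has a solution, that is, unless some power set carries a probability measure vanishing on singletons. Indeed, every union of the sets $C_\phi$ lies in $\G^\Phi$, and the union of them all has polar complement. So if $\theta$ and $A$ violate (iii), then
\[J\mapsto\theta\Big(A\cap\bigcup_{\phi\in J}C_\phi\Big)\Big/\theta(A)\]
is such a measure on $2^\Phi$.

If such a measure $\mu$ does exist on some $2^\Omega$, then (iii) cannot be dropped from the last claim of Theorem \ref{thm:aggregation}. Take $\F=\G=2^\Omega$, $\Phi=\{\delta_\omega\}_{\omega\in\Omega}$ and $\Theta=\Phi\cup\{\mu\}$. Then (i) and (ii) hold and $S_\mu=\emptyset$. The family $X^\mu=1$, $X^{\delta_\omega}=0$ satisfies the hypothesis, but no $Y$ equals $X^\theta$ $\theta$-a.s. for all $\theta$. See \cite{LMS} for related connections between supports and Banach's problem.
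\end{remark}

\section{Conclusion}
We have derived the quasi-sure dual representation from one identity, which comes from three of the consistency axioms by an exchange of suprema. For any set of test measures, this identity shows that a consistent conditional sublinear expectation is the least variable dominating each linear conditional expectation under its own measure. The Hahn property allows these almost sure comparisons to be rewritten as quasi-sure ones, and this rewriting is Cohen's theorem.

\end{document}
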